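\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\title{Polynomial bounds for $p$-subgroup categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

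\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
  We prove that the poset of nonidentity $p$-subgroups of a finite group
  with $s$ Sylow $p$-subgroups is homotopy equivalent to a CW complex with
  at most $s^c$ cells, where $c$ is an absolute constant. The same bound
  holds for its fixed point sets and for the weightings and Euler
  characteristics of the transporter, Frobenius, and orbit categories. We
  also show that the Euler characteristics of the Frobenius categories of
  the alternating groups converge to $1$, answering a question of Jacobsen
  and M\o ller.
\end{abstract}

\section{Introduction}

Jacobsen and M\o ller \cite{JM} computed Leinster's weightings and Euler
characteristics \cite{Le} for several categories of $p$-subgroups, and asked
how large the values can be. In this paper we bound these numbers by bounding
the homotopy types behind them.

Write $\cS_G$ for the poset of all $p$-subgroups of the finite group $G$, and
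$\cS_G^*$ for the Brown poset of the nonidentity ones. The transporter
category $\cT_G^*$, the Frobenius category $\cF_G^*$, and the orbit category
$\cO_G^*$ have the same objects as $\cS^*_G$. With
$N_G(H,K)=\{g \mid H^g\leq K\}$, their morphism sets are
\[
  \cT_G^*(H,K)=N_G(H,K),\qquad
  \cF_G^*(H,K)=C_G(H)\backslash N_G(H,K),\qquad
  \cO_G^*(H,K)=N_G(H,K)/K .
\]
The weighting of $\cS_G^*$ takes the value $1-\chi(\cS^*_{N_G(Q)/Q})$ at $Q$
\cite[\S3.2]{JM}. We replace this signed number by a count of cells. For a
finite complex $Z$, let $\kappa(Z)$ be the least number of cells that must be
attached to $Z$ to make it contractible. It is at least the total reduced
Betti number of $Z$ over any field.

Call a subposet $\cC$ of $\cS_G$ \emph{closed} if $\langle Q,R\rangle\in\cC$
whenever $Q,R\in\cC$ generate a $p$-group. Examples are $\cS_G^*$, the poset
$\cS_H^*$ for $H\leq G$, and the fixed points in $\cS_G^*$ of any group of
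automorphisms of $G$. Let $s(G)$ be the number of Sylow $p$-subgroups of $G$.
Our main result combines Theorem~\ref{thm:sylow} and
Corollary~\ref{cor:cells}.

\begin{thm}[Polynomial size of $p$-subgroup posets]\label{thm:main}
  There is an absolute constant $c$ such that, for all primes $p$ and all
  finite groups $G$,
  \[
    s(G)\ \leq\ \sum_{Q}\kappa\big(\cS^*_{N_G(Q)/Q}\big)\ \leq\ s(G)^c ,
  \]
  where $Q$ runs over all $p$-subgroups of $G$. Moreover, $\cS_G^*$ and every
  other closed subposet of $\cS_G$ is homotopy equivalent to a CW complex
  with at most $s(G)^c$ cells.
\end{thm}

General results on the size of $\cS_G^*$ have so far been lower bounds. Brown
\cite{Br} showed that $|G|_p$ divides $1-\chi(\cS_G^*)$. Quillen \cite{Qu}
conjectured that $\cS^*_G$ is not contractible when $O_p(G)=1$. After work of
Aschbacher and Smith \cite{AS} and others (see \cite{Pi}), a proof that the
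reduced rational homology is then nonzero appeared in the preprint \cite{OA},
which we do not use. The homology is known in special cases, such as groups of
Lie type in characteristic $p$ \cite[Theorem 3.1]{Qu}, and there are formulas
for solvable groups \cite{HI,PW}. We know of no earlier general upper bound
better than $|G|^{O(\log|G|)}$, which comes from counting simplices.

The usual models of $\cS_G^*$ are too large to give Theorem~\ref{thm:main}.
For $p=2$ and $G=\Sigma_3^m$ we have $s(G)=3^m$. Yet Quillen's poset of
elementary abelian subgroups has at least $2^{\lfloor m^2/4\rfloor}$ elements,
and Bouc's poset of radical subgroups \cite{Bo} has $m!\,3^m$ maximal chains.
The exponent $c$ cannot be $1$ (Example~\ref{exmp:exponent}), and we make no
attempt to optimize it.

The following consequences are proved in Section~\ref{sec:euler}.

\begin{cor}\label{cor:main}
  Let $c$ be as in Theorem~\ref{thm:main}.
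  \begin{enumerate}
  \item Over every field, $\sum_i\dim\widetilde H_i(\cS_G^*)\leq s(G)^c$.
  \item Each of $\cC=\cS_G^*,\cT_G^*,\cF_G^*,\cO_G^*$ has a weighting with
    $\sum_H|k^H|\leq s(G)^c$. In particular, $|\chi(\cC)|\leq s(G)^c$.
  \item For any prime $\ell$, all Betti numbers of $\cS_G^*$ over $\F_\ell$
    can be computed from the multiplication table of $G$ in time polynomial
    in $|G|$ and $\log\ell$.
  \end{enumerate}
\end{cor}

Jacobsen and M\o ller also left open whether the sequence
$\chi(\cF^*_{A_n})$ converges \cite[\S5]{JM}. Theorem~\ref{thm:alt} gives a
generating function for it and shows that
\[
  \lim_{n\to\infty}\chi(\cF_{A_n}^*)=1 \qquad\text{for every prime $p$.}
\]

The reason for summing over all $Q$ in Theorem~\ref{thm:main} is that the sum
can only decrease on passing to a subgroup, and is submultiplicative in
extensions. Both facts follow from one inequality for poset maps
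(Theorem~\ref{thm:fibre}). That inequality is a cellular counterpart of
Leinster's formula for Grothendieck constructions \cite[Proposition 2.8]{Le},
and belongs with the fibre theorems of \cite{Qu,BWW}. The monotonicity is
modelled on that of Betti numbers of lcm-lattices \cite{GPW}. The statement
itself, and the strategy of reducing to almost simple groups, were suggested
by Mann's conjecture on M\"obius functions of subgroup lattices \cite{Ma} and
Lucchini's reduction of it \cite{Luc}. The classification of finite simple
groups is used through the results quoted in Sections~\ref{sec:order}
and~\ref{sec:sylow}.

The following conventions are in force below:
\begin{itemize}
\item groups, posets, and complexes are finite, and a poset also stands for
  its order complex
\item the empty complex is allowed and is not contractible
\item $X_{>x}$, $X_{\geq x}$, $X_{\leq x}$ are the indicated subposets of the
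  poset $X$
\item $\Sigma_n$ is the symmetric group and $C_p$ the cyclic group of order $p$
\item $m(T)\geq5$ is the least index of a proper subgroup of the nonabelian
  simple group $T$
\end{itemize}

\section{Cellular weightings}\label{sec:cellular}

This section concerns arbitrary complexes and posets.

\subsection{Contracting a complex}
Cells may be attached one after another in any order of dimensions. By
cellular approximation, a space built from $r$ cells in this way is homotopy
equivalent to a CW complex with $r$ cells. Let $Z^+\supseteq Z$ denote a
contractible space obtained from $Z$ by attaching $\kappa(Z)$ cells.

Attaching maps can be transported along homotopy equivalences, so $\kappa$ is
a homotopy invariant. It vanishes exactly on contractible complexes, and
$\kappa(\emptyset)=1$. Each cell changes the total reduced Betti number by
one, so that over every field
\begin{equation}\label{eq:betti}
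  |1-\chi(Z)|\leq\sum_i\dim\widetilde H_i(Z)\leq\kappa(Z).
\end{equation}

\begin{lemma}\label{lemma:kappa}
  Let $C$ and $D$ be contractible complexes.
  \begin{enumerate}
  \item For subcomplexes $A\subseteq C$ and $B\subseteq D$ we have
    $\kappa(A\times D\cup C\times B)\leq\kappa(A)\kappa(B)$.
  \item Suppose that a complex $Z'$ is the union of subcomplexes $Z$ and $C$,
    and put $A=Z\cap C$. Then $Z'$ is homotopy equivalent to $Z$ with
    $\kappa(A)$ cells attached, and
    \[
      \kappa(Z)\leq\kappa(Z')+\kappa(A),\qquad
      \kappa(Z')\leq\kappa(Z)+\kappa(A).
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  The identity of $A$ extends to a map $C\to A^+$. As both spaces are
  contractible, this is a homotopy equivalence relative to $A$
  \cite[Proposition 0.19]{Ha}. The same applies to $B\subseteq D$.

  \noindent (1) The space in question is therefore homotopy equivalent to
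  $A\times B^+\cup A^+\times B$. Attaching the $\kappa(A)\kappa(B)$ product
  cells to it gives the contractible space $A^+\times B^+$.

  \noindent (2) We have $Z'\simeq Z\cup_AA^+$, which gives the first assertion
  and the first inequality. Attaching $\kappa(Z)$ cells to $Z'$ gives
  $Z^+\cup_AC$, which is homotopy equivalent to the unreduced suspension of
  $A$. By (1) with $(D,B)=(D^1,S^0)$, at most $\kappa(A)$ further cells make
  it contractible.
\end{proof}

\subsection{The total weight of a poset}
The unique weighting of a poset $X$ is $k^x=1-\chi(X_{>x})$. By
\eqref{eq:betti} it is dominated by the function $x\mapsto\kappa(X_{>x})$.

\begin{defn}
  The total weight of the poset $X$ is $\beta(X)=\sum_{x\in X}\kappa(X_{>x})$.
\end{defn}

\begin{lemma}\label{lemma:beta}
  Let $X$ be a poset.
  \begin{enumerate}
  \item $X$ is homotopy equivalent to a CW complex with $\beta(X)$ cells, and
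    $\kappa(X)\leq1+\beta(X)$.
  \item If $X$ has a greatest element then $\beta(X)=1$.
  \item $\beta(X)$ is at most the number of nonempty chains in $X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) If $x$ is minimal, then $X$ is the union of $X\setminus\{x\}$ and the
  cone $X_{\geq x}$, and these meet in $X_{>x}$. Use
  Lemma~\ref{lemma:kappa}.(2) and induction, starting from the empty poset.

  \noindent (2) The poset $X_{>x}$ is empty for the greatest element and a
  cone for all other $x$.

  \noindent (3) The cone $X_{\geq x}$ is obtained from $X_{>x}$ by attaching
  the simplices whose least element is $x$.
\end{proof}

\subsection{The fibre inequality}
For an order-preserving map $f\colon X\to Y$, put
$f/y=\{x\in X\mid f(x)\leq y\}$.

\begin{thm}\label{thm:fibre}
  $\displaystyle\beta(X)\leq\sum_{y\in Y}\kappa(Y_{>y})\,\beta(f/y)$
\end{thm}
\begin{proof}
  Fix $x\in X$. Inside the product of the order complexes of $X_{\geq x}$ and
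  $Y$, let $E$ be the subcomplex of cells $\sigma\times\tau$ with
  $f(\max\sigma)\leq\min\tau$. Let $E_0\subseteq E$ consist of the cells with
  $x\notin\sigma$. Over an open simplex $\sigma$, the first projection is a
  product with contractible fibre $Y_{\geq f(\max\sigma)}$. By induction over
  the simplices and the gluing lemma, it gives homotopy equivalences
  \[
    E\simeq X_{\geq x}\simeq *,\qquad E_0\simeq X_{>x}.
  \]

  Sort the cells of $E$ outside $E_0$ by the element $y=\min\tau\geq f(x)$,
  and add them to $E_0$ in decreasing order of $y$. The step indexed by $y$
  adds the contractible complex $(f/y)_{\geq x}\times Y_{\geq y}$. This meets
  the part already present in
  \[
    (f/y)_{>x}\times Y_{\geq y}\ \cup\ (f/y)_{\geq x}\times Y_{>y}.
  \]
  By Lemma~\ref{lemma:kappa}, the step lowers $\kappa$ by at most
  $\kappa((f/y)_{>x})\,\kappa(Y_{>y})$. Since $\kappa(E)=0$, we get
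  \[
    \kappa(X_{>x})\leq\sum_{y\geq f(x)}\kappa(Y_{>y})\,\kappa((f/y)_{>x}).
  \]
  Summing over $x$ proves the theorem.
\end{proof}

\begin{cor}\label{cor:fibre}
  If every nonempty fibre $f/y$ has a greatest element then
  $\beta(X)\leq\beta(Y)$. For any two posets,
  $\beta(X\times Y)\leq\beta(X)\beta(Y)$.
\end{cor}
\begin{proof}
  The first assertion follows from Lemma~\ref{lemma:beta}.(2). Applied to the
  projection $X\times Y_{\leq y}\to X$, it shows that the fibres of
  $X\times Y\to Y$ have total weight at most $\beta(X)$.
\end{proof}

\section{The total weight of a finite group}\label{sec:group}

Put $\beta(G)=\beta(\cS_G)$ and $\kappa_G(Q)=\kappa((\cS_G)_{>Q})$. The map
$R\mapsto N_R(Q)/Q$ is a homotopy equivalence
$(\cS_G)_{>Q}\to\cS^*_{N_G(Q)/Q}$ \cite[Proposition 6.1]{Qu}. Hence $\beta(G)$
is the sum in Theorem~\ref{thm:main}, and
\begin{equation}\label{eq:local}
  \kappa_G(Q)=\kappa_M(Q)\qquad\text{whenever } N_G(Q)\leq M\leq G .
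\end{equation}
Each Sylow subgroup contributes $1$, so $\beta(G)\geq s(G)$. If $G$ is a
$p$-group or a $p'$-group then $\beta(G)=1$.

\subsection{Subgroups and extensions}

\begin{prop}\label{prop:ext}
  Let $P$ be a Sylow $p$-subgroup of $G$ and $N$ a normal subgroup.
  \begin{enumerate}
  \item $\beta(\cC)\leq\beta(G)$ for every closed subposet $\cC$ of $\cS_G$.
    In particular, $\beta(H)\leq\beta(G)$ for $H\leq G$.
  \item $\beta(G)\leq\beta(G/N)\,\beta(NP)$. In particular,
    $\beta(G)\leq\beta(G/N)$ if $N$ is a $p$-group.
  \item $\beta(G\times H)\leq\beta(G)\beta(H)$ for every group $H$.
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) The fibre of the inclusion $\cC\to\cS_G$ over $Q$ consists of the
  members of $\cC$ contained in $Q$. If there are any, they generate a
  greatest one. Apply Corollary~\ref{cor:fibre}.

  \noindent (2) The fibre of $\cS_G\to\cS_{G/N}$ over $L/N$ is $\cS_L$, and
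  $L$ is conjugate to a subgroup of $NP$. Apply Theorem~\ref{thm:fibre} and
  (1).

  \noindent (3) If $R$ is a Sylow $p$-subgroup of $H$, two applications of (2)
  give
  $\beta(G\times H)\leq\beta(H)\beta(G\times R)\leq\beta(H)\beta(G)$.
\end{proof}

\subsection{Wreath products}

\begin{prop}\label{prop:wreath}
  $\beta(K\wr C_p)\leq\beta(K)^p+2|K|^{p-1}\beta(K)$ for every group $K$.
\end{prop}
\begin{proof}
  Let $\pi_1,\dots,\pi_p$ be the projections of the base group $K^p$, and
  identify $K$ with its first factor. For a $p$-subgroup $R$ of $K\wr C_p$,
  write $R_0=R\cap K^p$. Let $\cX$ be the poset of those $R$ for which
  $R_0=\prod_i\pi_i(R_0)$. Any $p$-subgroup $R$ normalizes
  $\prod_i\pi_i(R_0)$, and $\widehat R=R\cdot\prod_i\pi_i(R_0)$ is the least
  member of $\cX$ containing $R$. So the fibre of $R\mapsto\widehat R$ over
  $L\in\cX$ is $\cS_L$, and $\beta(K\wr C_p)\leq\beta(\cX)$ by
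  Corollary~\ref{cor:fibre}.

  Let $\cX_0\cong(\cS_K)^p$ consist of the members of $\cX$ inside the base
  group, and put $\cX_1=\cX\setminus\cX_0$. Fix a generator $t$ of $C_p$.

  Consider $R\in\cX_1$. Put $Q=\pi_1(R_0)$ and choose $g\in R\cap K^pt$. Then
  $\pi_1(g^p)\in Q$. The map $L\mapsto\pi_1(L_0)$ is an isomorphism from
  $\cX_{\geq R}$ to $(\cS_K)_{\geq Q}$, with inverse
  \[
    U\mapsto\big(U\times U^g\times\dots\times U^{g^{p-1}}\big)\langle g\rangle .
  \]
  Thus $\kappa(\cX_{>R})=\kappa_K(Q)$, and $R$ is determined by $Q$ and $g$.
  For $g=(k_1,\dots,k_p)t$, the element $\pi_1(g^p)$ is the product of the
  $k_i$ in a fixed order. So $|K|^{p-1}|Q|$ elements $g\in K^pt$ satisfy
  $\pi_1(g^p)\in Q$, and $R$ contains $|Q|^p$ of them. At most $|K:Q|^{p-1}$
  members of $\cX_1$ therefore belong to a given $Q$, and
  \[
    \beta_1:=\sum_{R\in\cX_1}\kappa(\cX_{>R})\leq|K|^{p-1}\beta(K).
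  \]

  Now consider $A\in\cX_0$. The subgroups $R\in\cX_1$ with $R_0=A$ contain $A$
  with index $p$, so they are minimal in $\cX_{>A}$. After removing them, the
  remaining poset deformation retracts onto $(\cX_0)_{>A}$ by $L\mapsto L_0$.
  Putting $R$ back attaches a cone on $\cX_{>R}$. By
  Lemma~\ref{lemma:kappa}.(2),
  \[
    \kappa(\cX_{>A})\leq\kappa((\cX_0)_{>A})
      +\sum_{R\in\cX_1,\ R_0=A}\kappa(\cX_{>R}).
  \]
  Summing gives $\beta(\cX)\leq\beta(\cX_0)+2\beta_1$, and
  $\beta(\cX_0)\leq\beta(K)^p$ by Corollary~\ref{cor:fibre}.
\end{proof}

\begin{cor}\label{cor:wreath}
  Suppose that $3|K|\leq b$ and $3\beta(K)\leq b$ for some number $b$. Then
  $\beta(K\wr W)\leq b^n$ for every $p$-subgroup $W$ of $\Sigma_n$.
\end{cor}
\begin{proof}
  Put $K_0=K$, $K_{j+1}=K_j\wr C_p$, and $b_j=b^{p^j}/3$. If $|K_j|$ and
  $\beta(K_j)$ are at most $b_j$, then $|K_{j+1}|\leq pb_j^p$ and
  $\beta(K_{j+1})\leq3b_j^p$. Both are at most $3^{p-1}b_j^p=b_{j+1}$. Hence
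  $\beta(K_j)\leq b^{p^j}$ for all $j$. By the structure of the Sylow
  subgroups of $\Sigma_n$, the group $K\wr W$ embeds in a product
  $\prod_iK_{j_i}$ with $\sum_ip^{j_i}=n$. Now use
  Proposition~\ref{prop:ext}.(1) and~(3).
\end{proof}

\section{A bound in terms of the group order}\label{sec:order}

We use two known consequences of the classification.
\begin{itemize}
\item[(A)] There is an absolute constant $a_0$ such that a finite group has at
  most $j^{a_0}$ core-free maximal subgroups of index $j$, for each $j\geq2$.
  This is due to Pyber \cite[Theorem 1.3]{Lub}. We need it only for almost
  simple groups.
\item[(B)] $|\Out(T)|\leq3\log_2m(T)$ for every nonabelian simple group $T$
  \cite[Lemma 7.7]{GMP}, \cite[Theorem A]{BEJ}.
\end{itemize}
Put $a=\max\{8,a_0+6\}$.

\begin{thm}\label{thm:order}
  If $N$ is a normal subgroup of $G$ and $G/N$ is a $p$-group, then
  $\beta(G)\leq|N|^a$.
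\end{thm}

We treat affine groups first.

\begin{lemma}\label{lemma:affine}
  Let $q\neq p$ be a prime and $P$ a $p$-subgroup of $\GL_n(q)$. Then
  $\beta(\F_q^n\rtimes P)\leq q^{8n}$.
\end{lemma}
\begin{proof}
  We may assume $P\neq1$. Let $d$ be the order of $q$ modulo $p$ if $p$ is
  odd, and let $d=2$ if $p=2$. Put $r=\lceil n/d\rceil$. Since $d\leq n$ or
  $d=2$, we have $n\leq dr\leq2n$. A Sylow $p$-subgroup of $\GL_{dr}(q)$ has
  the form $P_0\wr W$, where $P_0$ and $W$ are Sylow $p$-subgroups of
  $\GL_d(q)$ and $\Sigma_r$ \cite{We,CF}. So $\F_q^n\rtimes P$ embeds in
  $K\wr W$, where $K=V\rtimes P_0$ and $V=\F_q^d$. By
  Proposition~\ref{prop:ext}.(1) and Corollary~\ref{cor:wreath}, it suffices
  to show that $3|K|$ and $3\beta(K)$ are at most $|V|^4$.

  The order of $P_0$ is $(q^d-1)_p$ for odd $p$ and $(q-1)_2^2(q+1)_2$ for
  $p=2$. In both cases $|P_0|\leq2|V|$ and $|V|\geq4$. Hence
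  $3|K|\leq6|V|^2\leq|V|^4$.

  The group $K$ acts on $V$ by affine maps, and the point stabilizers are its
  Sylow $p$-subgroups. So every $p$-subgroup $Q$ has a nonempty affine
  subspace $V^Q$ of fixed points. Let $Y$ be the set of these subspaces,
  ordered by reverse inclusion. The fibre of $Q\mapsto V^Q$ over $U\in Y$ has
  the pointwise stabilizer of $U$ as its greatest element. By
  Corollary~\ref{cor:fibre} and Lemma~\ref{lemma:beta}.(3), $\beta(K)$ is at
  most the number of nonempty chains in $Y$.

  For odd $p$ we may take $P_0\leq\F_{q^d}^\times$. Then $Y$ contains only
  points and $V$, and has at most $2|V|+1$ nonempty chains. For $p=2$, the
  space $V$ is a plane with $|V|\geq9$, and there are at most
  $2(q^2+1)(q^2+q+1)\leq8|V|^2$ chains. Either way $3\beta(K)\leq|V|^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
  We argue by induction on $|N|$. Let $P$ be a Sylow $p$-subgroup of $G$, so
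  that $G=NP$. If $N$ is a $p$-group then $\beta(G)=1$. If $G$ has a normal
  subgroup $N_1$ with $1<N_1<N$, then Proposition~\ref{prop:ext}.(2) gives
  \[
    \beta(G)\leq\beta(G/N_1)\,\beta(N_1P)\leq|N/N_1|^a|N_1|^a=|N|^a .
  \]
  So assume that $N$ is a minimal normal subgroup and not a $p$-group. If $N$
  is abelian, factor out the normal $p$-subgroup $C_P(N)$ and apply
  Lemma~\ref{lemma:affine}.

  It remains to consider $N=T^n$ with $T$ nonabelian simple. Then $C_G(N)$
  meets $N$ trivially, so it is a normal $p$-subgroup and may be factored out.
  Now $G\leq\Aut(T)\wr\Sigma_n$, and $G/N$ is a $p$-subgroup of
  $\Out(T)\wr\Sigma_n$. By Sylow's theorem $G$ embeds in $X\wr W$, where $X/T$
  and $W$ are Sylow $p$-subgroups of $\Out(T)$ and $\Sigma_n$. By
  Corollary~\ref{cor:wreath}, it suffices to show that $3|X|$ and $3\beta(X)$
  are at most $|T|^a$. The first bound is clear from (B).

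  For the second, Lemma~\ref{lemma:beta}.(1) gives
  \begin{equation}\label{eq:top}
    \beta(X)=\kappa(\cS_X^*)+\beta(\cS_X^*)\leq1+2\sum_{Q\neq1}\kappa_X(Q).
  \end{equation}
  Let $Q\neq1$ be a $p$-subgroup of $X$. If $T$ normalized $Q$, we would have
  $[T,Q]\leq T\cap Q\leq O_p(T)=1$, contrary to $C_X(T)=1$. Hence
  \begin{equation}\label{eq:notnormal}
    T\nleq N_X(Q).
  \end{equation}
  Put $L=TN_X(Q)$ and choose a maximal subgroup $M$ of $L$ containing
  $N_X(Q)$. Then $L=TM$, so $T\nleq M$ and $M$ is core-free in $L$. Its index
  $j=|L:M|=|T:T\cap M|$ is at least $m=m(T)$. By \eqref{eq:local}, the number
  $\kappa_X(Q)$ is one of the summands of $\beta(M)$. As $M/(T\cap M)$ is a
  $p$-group and $|T\cap M|<|N|$, induction gives $\beta(M)\leq(|T|/j)^a$.

  By (B) there are at most $2^{|\Out(T)|}\leq m^3$ possibilities for $L$. By
  (A) each of them has at most $j^{a_0}$ such subgroups $M$ of index $j$.
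  Therefore
  \[
    \sum_{Q\neq1}\kappa_X(Q)\leq m^3|T|^a\sum_{j\geq m}j^{a_0-a}
    \leq m^3|T|^a\,m^{-4}\sum_{j\geq5}j^{-2}\leq\frac{|T|^a}{20}.
  \]
  Now \eqref{eq:top} gives $\beta(X)\leq1+|T|^a/10\leq|T|^a/3$.
\end{proof}

\section{A bound in terms of the number of Sylow subgroups}\label{sec:sylow}

Besides standard facts about simple groups, we use the following results.
\begin{itemize}
\item[(C)] In every finite group $G$, the subgroup $O_p(G)$ is an intersection
  of three, not necessarily distinct, Sylow $p$-subgroups \cite{Ze}.
\item[(D)] Let $T$ be a simple classical group with natural module of
  dimension $n$. For $x\in T$, let $\supp(x)$ be the codimension of the largest
  eigenspace of a matrix representing $x$, over the algebraic closure. There
  is an absolute constant $\delta>0$ such that, for large $n$, every $x\in T$
  of prime order with $\supp(x)\geq n/5$ has $|x^T|\geq|T|^\delta$. This is a
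  weak form of \cite[Lemma 3.4]{LS}.
\end{itemize}

\begin{lemma}\label{lemma:simple}
  There is an absolute constant $0<\varepsilon\leq1/2$ such that
  $s(X)\geq|T|^\varepsilon$ whenever $X$ is almost simple with socle $T$ and
  $p$ divides $|X|$.
\end{lemma}
\begin{proof}
  Let $P$ be a Sylow $p$-subgroup of $X$. The argument for
  \eqref{eq:notnormal} shows that $N_T(P)\neq T$, so $s(X)\geq m(T)$. This
  disposes of any finite set of groups $T$. It also disposes of groups of Lie
  type of bounded rank, where $m(T)$ is at least a fixed power of $|T|$ by the
  Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}. We may thus assume that
  $T$ is alternating of large degree $n$ or classical of large dimension $n$.

  The orbits of $P$ on the Sylow subgroups have length at most $s(X)$, so (C)
  gives $|P|\leq s(X)^2$. Hence $X$ has at most $s(X)^3$ elements of $p$-power
  order. It is therefore enough to find $x\in X$ of order $p$ such that
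  $|x^T|$ is at least a fixed power of $|T|$.

  Suppose $T=A_n$. Let $x$ be a product of $k$ disjoint $p$-cycles, with $k$
  as large as possible subject to $x\in A_n$. Then $pk>n/2$, so
  $(p-1)k\geq n/4$ and
  \[
    |C_{\Sigma_n}(x)|=p^k\,k!\,(n-pk)!\leq2^n\,(n-(p-1)k)!
    \leq2^n\lfloor3n/4\rfloor!\,.
  \]
  Thus $|x^T|\geq|T|^{1/5}$ for large $n$.

  Suppose that $T$ is classical and $p\nmid|T|$. Then $p$ is odd, and an
  element $x\in X$ of order $p$ is a field automorphism. Its centralizer in
  $T$ is a group of the same type over a subfield of index $p$
  \cite[Theorem 7.1.2, Proposition 4.9.1]{GLS}. So $|x^T|\geq|T|^{1/2}$.

  Finally suppose that $T$ is classical and $p\mid|T|$. Let
  $\Omega\leq\SL_n(F)$ be the quasisimple classical group with central
  quotient $T$, and put $h=\lfloor n/2\rfloor-1$. Then $\Omega$ contains
  $\SL_h(F)$, acting on the sum of its natural module, the dual (or conjugate
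  dual) module, and a trivial module. Let $d=2$ if $p$ divides $|F|(|F|-1)$,
  and otherwise let $d$ be the order of $|F|$ modulo $p$. The group $\SL_d(F)$
  contains an element $y$ of order $p$ for which $r=\rk(y-1)$ is at least
  $d/2$. Indeed, take a transvection, a diagonal matrix, or an irreducible
  element, as appropriate.

  If $d\leq h/2$, place $k=\lfloor h/2r\rfloor\geq1$ copies of $y$ along the
  diagonal of $\SL_h(F)$. This is possible because $kd\leq h$. The resulting
  $x\in\Omega$ has $\rk(x-1)=2kr$, and $h/2<2kr\leq h<n/2$. Hence
  $\supp(x)>h/2$. If $d>h/2$, take any $x\in\Omega$ of order $p$. Its
  eigenvalues include $d$ distinct Galois conjugates, so $\supp(x)\geq d-1$.
  In both cases the image of $x$ in $T$ has order $p$ and support at least
  $n/5$, and (D) applies.
\end{proof}

\begin{thm}\label{thm:sylow}
  $s(G)\leq\beta(G)\leq s(G)^c$ for every finite group $G$, where
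  $c=a/\varepsilon$.
\end{thm}
\begin{proof}
  The lower bound was noted in Section~\ref{sec:group}. We prove the upper
  bound by induction on $|G|$. Let $P$ be a Sylow $p$-subgroup, which we may
  assume nontrivial, and let $N$ be a minimal normal subgroup. Sorting the
  Sylow subgroups by their images in $G/N$ gives
  \[
    s(G)=s(G/N)\,s(NP).
  \]
  If $NP\neq G$, Proposition~\ref{prop:ext}.(2) and induction finish the
  proof. If $O_p(G)\neq1$, they do so when applied to $O_p(G)$ in place of
  $N$. So let $G=NP$ and $O_p(G)=1$. By Theorem~\ref{thm:order}, it suffices
  to show that $s(G)\geq|N|^\varepsilon$.

  If $N$ is abelian, then it is a $p'$-group and $N_N(P)=C_N(P)$ is normal in
  $G$. This subgroup is not $N$, so it is trivial and $s(G)=|N|$.

  Let $N=T^n$ with $T$ nonabelian simple. If $n=1$ then $G$ is almost simple,
  and Lemma~\ref{lemma:simple} applies. If $p\mid|T|$ then
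  $s(G)\geq s(N)=s(T)^n\geq|N|^\varepsilon$ by the same lemma. In the
  remaining case, $n\geq2$ and $N$ is a $p'$-group. As $P$ permutes the
  factors transitively, $N_N(P)=C_N(P)$ projects injectively to one factor.
  Hence $s(G)\geq|T|^{n-1}\geq|N|^{1/2}$.
\end{proof}

Proposition~\ref{prop:ext}.(1) and Lemma~\ref{lemma:beta}.(1) now complete the
proof of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:cells}
  Every closed subposet of $\cS_G$ is homotopy equivalent to a CW complex with
  at most $s(G)^c$ cells.
\end{cor}

\begin{exmp}\label{exmp:exponent}
  Let $p=2$ and $G=\Sigma_3\wr C_2$. This group has $9$ Sylow subgroups, all
  dihedral of order $8$. It has $21$ involutions and $18$ four-groups, so
  $1-\chi(\cS_G^*)=1-21+2\cdot18=16$. By the product formula \cite[\S6]{JM},
  \[
    1-\chi(\cS^*_{G^m})=16^m,\qquad s(G^m)=9^m .
  \]
  Since $16>9^{5/4}$, not even the Euler characteristic is $O(s(G)^{5/4})$.
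\end{exmp}

\section{Euler characteristics and Betti numbers}\label{sec:euler}

A weighting of a finite category $\cC$ is a function $k^\bullet$ on its
objects such that $\sum_K|\cC(H,K)|\,k^K=1$ for all $H$. The Euler
characteristic, when defined, is $\sum_Hk^H$. With $\mu$ the M\"obius function
of $\cS_G$, the weightings of \cite[Table 1]{JM} are
\[
  k_{\cS}^H=\sum_K\mu(H,K),\qquad
  k_{\cT}^H=\frac{k_{\cS}^H}{|G|},\qquad
  k_{\cO}^H=\frac{k_{\cS}^H}{|G:H|},\qquad
  k_{\cF}^H=\frac1{|G|}\sum_K\mu(H,K)|C_G(K)| .
\]

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  (1) This follows from \eqref{eq:betti} and the term $Q=1$ in
  Theorem~\ref{thm:main}.

  \noindent (2) Since $k^H_\cS=1-\chi((\cS_G)_{>H})$, we have
  $\sum_H|k_\cS^H|\leq\beta(G)$. This covers $\cT_G^*$ and $\cO_G^*$ as well.
  For the Frobenius category,
  \[
    k_\cF^H=\frac1{|G|}\sum_{x\in C_G(H)}\ \sum_{K\leq C_G(x)}\mu(H,K),
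  \]
  and the inner sum is the weighting of $\cS^*_{C_G(x)}$ at $H$. Hence
  $\sum_H|k_\cF^H|\leq|G|^{-1}\sum_x\beta(C_G(x))\leq\beta(G)$ by
  Proposition~\ref{prop:ext}.(1).

  \noindent (3) Let $Y\subseteq\cS_G$ consist of $1$ and the intersections of
  three Sylow subgroups. This poset can be listed in polynomial time.

  Suppose that $Q=O_p(N_G(Q))$. By (C), $Q$ is an intersection of three Sylow
  subgroups of $N_G(Q)$. Extend them to Sylow subgroups of $G$, with
  intersection $D$. Then $N_D(Q)=Q$, so $Q=D\in Y$. Consequently
  $O_p(N_G(Q)/Q)\neq1$ for $Q\notin Y$, and $(\cS_G)_{>Q}$ is then
  contractible \cite[Proposition 2.4]{Qu}. Deleting these $Q$ in order of
  increasing size shows that $Y_{>R}\simeq(\cS_G)_{>R}$ for all $R\in Y$.

  Now compute the minimal projective resolution of the constant contravariant
  functor $\F_\ell$ on $Y$. The projective belonging to $R$ has dimension at
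  most $|Y|$. Its multiplicity in degree $i$ is the dimension of $\lim^i$ of
  the simple functor at $R$, and this limit is
  \[
    H^i(Y_{\geq R},Y_{>R};\F_\ell)=\widetilde H^{i-1}(Y_{>R};\F_\ell).
  \]
  So the whole resolution has dimension at most $|Y|\beta(G)$. Its successive
  projective covers and kernels are therefore found by linear algebra in
  polynomial time. The multiplicities for $R=1$ are the reduced Betti numbers
  of $\cS_G^*$.
\end{proof}

There is no such bound for coweightings. For $G=C_p^r$ we have $s(G)=1$, while
the coweighting of $\cS_G^*$ has absolute value $p^{\binom r2}$ at $G$.

\section{Frobenius categories of alternating groups}\label{sec:alt}

For $k\geq0$, put $a_k=(-1)^k/\prod_{j=1}^k(p^j-1)$.

\begin{thm}\label{thm:alt}
  For $n\geq2$, the number $1-\chi(\cF^*_{A_n})$ is the coefficient of $x^n$ in
  \begin{align*}
    &\prod_{k\geq0}(1-x^{p^k})^{-a_k}+\prod_{k\geq0}(1+x^{p^k})^{a_k}
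      &&\text{if $p$ is odd,}\\
    &(1+x)\Big(2+\frac12\log\frac{1+x^2}{1-x^2}\Big)
      \prod_{k\geq2}(1-x^{2^k})^{-a_k}&&\text{if $p=2$.}
  \end{align*}
  In both cases $\chi(\cF^*_{A_n})\to1$ as $n\to\infty$.
\end{thm}
\begin{proof}
  Let $V=\F_p^r$ with $r\geq1$, and put $t=p^r$. Burnside's counting lemma
  gives, for any group $G$,
  \[
    |\Hom(V,G)/G|=\frac1{|G|}\sum_A|C_G(A)|\prod_{0\leq i<\rk A}(t-p^i),
  \]
  where $A$ runs over the elementary abelian $p$-subgroups, including $1$.
  This is a polynomial in $t$. Its value at $t=0$ is
  $|G|^{-1}\sum_A\mu(1,A)|C_G(A)|$, which equals $1-\chi(\cF_G^*)$
  \cite[\S6]{JM}. We compute this polynomial for $G=A_n$.

  The $\Sigma_n$-classes of homomorphisms $V\to\Sigma_n$ correspond to
  $V$-sets of size $n$. There are $g_k=\prod_{i<k}(t-p^i)/(p^k-p^i)$
  transitive $V$-sets of size $p^k$, and $g_k=a_k$ at $t=0$. A class with image
  in $A_n$ splits into two $A_n$-classes exactly when its centralizer lies in
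  $A_n$.

  For odd $p$, every action is even. The centralizer lies in $A_n$ exactly
  when no two orbits are isomorphic. The generating function is thus
  $\prod_k(1-x^{p^k})^{-g_k}+\prod_k(1+x^{p^k})^{g_k}$, and we put $t=0$.

  For $p=2$, the orbits of size at least $4$ contribute only even permutations
  to the image and to the centralizer. They are counted by
  $E=\prod_{k\geq2}(1-x^{2^k})^{-g_k}$. Orbits of size $2$ correspond to
  nontrivial characters of $V$, and the action is even when the product of
  these characters is trivial. By orthogonality, such collections of orbits
  are counted by
  \[
    D=\frac1t\Big((1-x^2)^{1-t}+(t-1)(1-x^2)^{1-t/2}(1+x^2)^{-t/2}\Big).
  \]
  The coefficients of $D$ are polynomials in $t$, and at $t=0$
  \[
    D=(1-x^2)\Big(1+\frac12\log\frac{1+x^2}{1-x^2}\Big).
  \]
  The centralizer lies in $A_n$ exactly when there is no orbit of size $2$ and
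  at most one fixed point. So the generating function is
  $\big(D/(1-x)+1+x\big)E$, and $t=0$ gives the stated series.

  To find the limit we show that both series lie in the Hardy space $H^1$ of
  the unit disc. Their coefficients then tend to $0$ by the Riemann--Lebesgue
  lemma. Consider a product $\prod_k(1\pm x^{p^k})^{-e_k}$ with
  $\sum|e_k|<\infty$, and let $e$ be the sum of the positive $e_k$. The factors
  with $e_k\leq0$ have a bounded product. Since
  $\sup_{\rho<1}\int_0^{2\pi}|1-\rho\exp(i\theta)|^{-v}\,d\theta<\infty$ for
  $v<1$, H\"older's inequality shows that the whole product lies in $H^u$
  whenever $ue<1$. Note also that $|a_{k+2}|\leq|a_k|/9$ for $k\geq1$.

  For $p=2$, the infinite product has $e\leq\frac98a_2=\frac38$, so it lies in
  $H^2$. So does the logarithm, and hence the series lies in $H^1$. For odd
  $p$, the second product has $e\leq\frac{9}{8(p-1)}<1$. In the first product,
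  the factor $(1-x^p)^{1/(p-1)}$ is a bounded function times
  $(1-x)^{1/(p-1)}$. After combining the latter with $(1-x)^{-1}$, we have
  \[
    e\leq1-\frac1{p-1}+\frac{9}{8(p-1)(p^2-1)}<1 .
  \]
  So both products lie in $H^1$.
\end{proof}

Expanding the series for $p=2$ gives Table~\ref{tab:alt}, in agreement with
the machine computations in \cite[Table 3]{JM}.

\begin{table}[ht]
  \centering
  \begin{tabular}{c||c|c|c|c|c|c}
    $n$ & $4,5$ & $6,7$ & $8,9$ & $10,11$ & $12,13$ & $14,15$\\ \hline
    $\chi(\cF^*_{A_n})$ & $1/3$ & $1/3$ & $41/63$ & $18/35$ & $389/567$ &
    $233/405$
  \end{tabular}
  \caption{Values given by Theorem~\ref{thm:alt} at $p=2$}\label{tab:alt}
\end{table}

Our methods leave two natural questions open:
\begin{itemize}
\item Is $\cS_G^*$ \emph{equivariantly} homotopy equivalent to a $G$-CW complex
  with polynomially many cells?
\item Is $|\chi(\cF^*)|$ bounded by a fixed power of $|P|$ for every Frobenius
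  category $\cF$ over a $p$-group $P$?
\end{itemize}

\end{document}
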